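\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Directed polymers with $\gamma$-stable disorder]
{A short proof of the phase diagram for directed polymers with
$\gamma$-stable disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the directed polymer in dimension $1+d$ with site weights
$1+\beta\omega$, where $\omega$ is centered and has tail exponent
$\gamma\in(1,2)$. Viveros proved that a weak disorder phase exists exactly
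when $\gamma>1+2/d$, that the free energy is otherwise negative at all
temperatures, and he found its high-temperature exponent. We give a short,
self-contained proof of these results, with no spatial coarse graining and no
change of measure. Cutting each path at its first large weight gives a renewal
inequality for the square-root moment of the partition function. The same
inequality, with the weights grouped two by two, settles the marginal case
$\gamma=1+2/d$. The remaining statements follow from one martingale estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $S=(S_n)_{n\ge0}$ be the simple random walk on $\Z^d$, $d\ge1$, started at
the origin, with law $\bP$ and expectation $\bE$. The \emph{environment} is a
family $(\omega_{n,x})_{n\ge1,\,x\in\Z^d}$ of IID copies of a variable
$\omega$, with law $\P$ and expectation $\E$. We assume throughout that
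\begin{equation}\label{hyp}
\omega\ge-1,\qquad \E[\omega]=0,\qquad
\P[\omega>x]\sim C_\P\,x^{-\gamma}\quad\text{as }x\to\infty,
\end{equation}
with $C_\P>0$ and $\gamma\in(1,2)$. For $\beta\in(0,1)$, the \emph{weights} and
the \emph{partition function} are
\begin{equation}\label{Z}
\xi_{n,x}:=1+\beta\omega_{n,x},\qquad
Z_N:=\bE\Big[\prod_{n=1}^N\xi_{n,S_n}\Big].
\end{equation}
The weights have mean one and are at least $1-\beta$. The polymer measure has
density $Z_N^{-1}\prod_{n\le N}\xi_{n,S_n}$ with respect to $\bP$.

\subsection{Known facts}
Let $\cG_N$ be generated by the weights up to time $N$. Then $(Z_N)$ is a
positive $(\cG_N)$-martingale \cite{Bol}, and we call its limit $Z_\infty$.
Since the weights are positive, $\{Z_\infty>0\}$ is a tail event. One speaks of
\emph{weak disorder} if it has probability one, and of \emph{strong disorder}
if it has probability zero. For weights with light tails, weak disorder holds
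at high temperature when $d\ge3$ \cite{IS,Bol}, and fails at all temperatures
when $d\le2$ \cite{CSY}.

\subsection{Free energy}
Write $Z^{j,x}_l$ for the partition function of length $l$ started from the
space-time point $(j,x)$. By the Markov property, $Z_{j+l}/Z_j$ is a convex
combination of the $Z_l^{j,x}$ with $\cG_j$-measurable coefficients. Hence
\begin{equation}\label{super}
\E\big[\log(Z_{j+l}/Z_j)\,\big|\,\cG_j\big]\ge\E[\log Z_l].
\end{equation}
By superadditivity and concentration, as in \cite[Proposition 2.5]{CSY}, the
\emph{free energy}
\begin{equation}\label{fe}
p(\beta):=\lim_{N\to\infty}\frac1N\log Z_N
=\lim_{N\to\infty}\frac1N\E[\log Z_N]=\sup_{N\ge1}\frac1N\E[\log Z_N]
\end{equation}
is well defined almost surely.\footnote{Heavy tails do not affect this standard
argument. Let $R_j$ be $Z_N$ divided by its value when all weights at time $j$
are set to $1$. Then $R_j\ge1-\beta$ and $\E[R_j]=1$, so $\log R_j$ is bounded
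in $L^4$ uniformly in $j,N$. So are the increments
$\E[\log R_j|\cG_j]-\E[\log R_j|\cG_{j-1}]$ of the Doob martingale of
$\log Z_N$. Burkholder's inequality gives
$\E|\log Z_N-\E\log Z_N|^4=O(N^2)$, and Borel--Cantelli applies.}
It is nonpositive, and \emph{very strong disorder} means $p(\beta)<0$.

\subsection{This work}
Set
\[
\gamma_c:=1+\frac2d,\qquad
\alpha:=\frac{\gamma(\gamma_c-1)}{\gamma_c-\gamma}\quad
\text{(when $\gamma<\gamma_c$)}.
\]
We give a new proof of the two main theorems of Viveros \cite{Viv}.

\begin{theorem}\label{thm1}
Let $d\ge1$ and $\gamma\le\gamma_c$. Then $p(\beta)<0$ for every
$\beta\in(0,1)$. If $d\ge3$, then moreover
\begin{equation}\label{exponent}
\lim_{\beta\to0}\frac{\log|p(\beta)|}{\log\beta}=
\begin{cases}
\alpha&\text{if }\gamma<\gamma_c,\\
\infty&\text{if }\gamma=\gamma_c.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge3$ and $\gamma>\gamma_c$. Then weak disorder holds for all
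sufficiently small $\beta$.
\end{theorem}

In \cite{Viv}, the upper bounds on $p$ come from a coarse graining of
space-time and a change of measure. The marginal case needs a second change of
measure, built on pairs of sites with distance-dependent thresholds, and a
variance computation. Weak disorder and the lower bound on $p$ are obtained by
size biasing and a reduction to a disordered pinning model, to which a further
change of measure and a criterion from \cite{DGLT} are applied.

We replace all of this by two lemmas. Lemma~\ref{crit} says that
$p(\beta)\le-T^{-2/d}$ as soon as the product $X$ of $k$ independent weights
satisfies $\E[X\ind{X>T}]\ge KT^{-2/d}$, for a constant $K=K(d,k)$. We use it
with $k=1$ when $\gamma<\gamma_c$, and with $k=2$ when $\gamma=\gamma_c$.
Lemma~\ref{mom} is an $L^r$ version of the second moment method. The
quantitative upper bounds of \cite{Viv} are recovered, in the same form and for
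all $\beta\in(0,1)$.

\subsection{Related works}
Fractional moments were used to bound the polymer free energy by Comets and
Vargas \cite{CV}. Lacoin \cite{Lac} combined them with coarse graining and a
change of measure, and \cite{Viv} follows this scheme. So does the work of
Berger, Chong and Lacoin \cite{BCL} on the stochastic heat equation with L\'evy
noise, which gives sharp estimates on moment Lyapunov exponents. Recent proofs
of very strong disorder \cite{JL,BCT} combine a finite-volume criterion with
size biasing. Scaling limits for $\gamma<\gamma_c$ are studied in
\cite{BL21,BL22,Gom}. To our knowledge, Lemma~\ref{crit} and its use in the
marginal case are new. The other ingredients are known in some form, and are
credited where they appear.

\subsection{Organization of the paper}
Sections~\ref{s:rel} and~\ref{s:marg} bound $p$ from above, for
$\gamma<\gamma_c$ and $\gamma=\gamma_c$. Section~\ref{s:irr} proves
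Theorem~\ref{thm2}. Section~\ref{s:low} bounds $p$ from below and concludes the
proof of Theorem~\ref{thm1}. Appendix~\ref{s:app} is not needed for either
theorem. It shows that $|p(\beta)|$ has exact order $\beta^\alpha$ when
$\gamma<\gamma_c$, in every dimension, as was conjectured in the first arXiv
version of \cite{Viv}.

\subsection{Notation}
We write $\xi:=1+\beta\omega$ and $P_n(x):=\bP[S_n=x]$. Positive constants
$c,C$ may change from line to line. They may depend on $d$, on the law of
$\omega$ and on the parameters $k,r$ below, but on nothing else. We need two
facts about the walk: for $r>1$,
\begin{equation}\label{walk}
\sum_xP_n(x)^r\le Cn^{-d(r-1)/2}\quad(n\ge1),\qquad
\sum_x\sqrt{P_n(x)}\le C(n+1)^{d/4}\quad(n\ge0).
\end{equation}
The first follows from the classical bound $\max_xP_n(x)\le Cn^{-d/2}$. For the
second, put $w(x):=(1+|x|^2/(n+1))^d$. By Cauchy--Schwarz, the square of the
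sum is at most $\bE[w(S_n)]\sum_xw(x)^{-1}\le C(n+1)^{d/2}$.

\section{Disorder relevance}\label{s:rel}

Suppose that weights above a level $T$ carry a fraction $a$ of the mean. Paths
that avoid them lose expected mass at rate $a$, so a path should meet one about
every $1/a$ steps. We sum over the first meeting and take square roots term by
term. Summing over its position costs a factor $a^{-d/4}$, while the large
weight gains a factor $T^{-1/2}$. Taking fractional powers inside a renewal
decomposition is an idea from pinning models \cite{Ton,DGLT}. Here the renewal
times are supplied by the environment.

\begin{proposition}\label{p:rel}
If $\gamma<\gamma_c$, then $p(\beta)\le-c\beta^\alpha$ for all $\beta\in(0,1)$.
\end{proposition}

For $k\ge1$ and $T>0$, let $X$ be a product of $k$ independent copies of $\xi$,
and set
\[
a_k(T):=\E\big[X\ind{X>T}\big]\in[0,1].
\]

\begin{lemma}\label{crit}
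There is a constant $K=K(d,k)$ such that, for all $\beta\in(0,1)$ and $T>0$,
\[
a_k(T)\ge KT^{-2/d}\quad\Longrightarrow\quad p(\beta)\le-T^{-2/d}.
\]
\end{lemma}

\begin{proof}
Write $a=a_k(T)$ and $f_N:=\E\sqrt{Z_{kN}}$. Group the weights along the path
as
\[
X_j:=\prod_{i=(j-1)k+1}^{jk}\xi_{i,S_i},\qquad j\ge1.
\]
For fixed $S$ these are independent copies of $X$. Therefore
\[
V_j(x):=\bE\Big[\ind{S_{jk}=x}\prod_{l=1}^jX_l\ind{X_l\le T}\Big]
\]
has mean $(1-a)^jP_{jk}(x)\le e^{-aj}P_{jk}(x)$. Decomposing according to the
first $j$ with $X_j>T$ gives
\begin{equation}\label{dec}
Z_{kN}=\sum_xV_N(x)+\sum_{j=1}^N\sum_{x}\sum_{\pi}
V_{j-1}(x)\cdot\frac{X_j(\pi)\ind{X_j(\pi)>T}}{(2d)^k}\cdot
Z^{jk,\,\pi_k}_{k(N-j)}.
\end{equation}
Here $\pi=(\pi_0,\dots,\pi_k)$ runs over the $(2d)^k$ nearest-neighbor paths
with $\pi_0=x$, and $X_j(\pi):=\prod_{i=1}^k\xi_{(j-1)k+i,\pi_i}$. The three
factors of each summand involve disjoint time intervals, so they are
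independent.

Apply $\sqrt{s+t}\le\sqrt s+\sqrt t$ to \eqref{dec}, keeping $\sum_xV_N(x)$ as
a single term, and take expectations. By Jensen's inequality and \eqref{walk},
\[
\E\Big[\Big(\sum_xV_N(x)\Big)^{1/2}\Big]\le e^{-aN/2},\qquad
\sum_x\E\sqrt{V_{j-1}(x)}\le Cj^{d/4}e^{-aj/2}.
\]
Since also $\E[\sqrt X\,\ind{X>T}]\le a/\sqrt T$, we obtain the renewal
inequality
\begin{equation}\label{renewal}
f_N\le e^{-aN/2}+\frac{C_0\,a}{\sqrt T}\sum_{j=1}^Nj^{d/4}e^{-aj/2}f_{N-j},
\end{equation}
with $C_0=C_0(d,k)$. As $KT^{-2/d}\le a\le1$,
\[
\rho:=\frac{C_0\,a}{\sqrt T}\sum_{j\ge1}j^{d/4}e^{-aj/4}
\le CT^{-1/2}a^{-d/4}\le CK^{-d/4}.
\]
The constants here depend only on $d$ and $k$. Fix $K\ge2k$ so large that
$\rho\le1/2$. Then $f_N\le2e^{-aN/4}$ by induction on $N$: we have $f_0=1$, and
if the bound holds below $N$, then \eqref{renewal} gives
$f_N\le(1+2\rho)e^{-aN/4}$. Finally $\E[\log Z_{kN}]\le2\log f_N$, whence
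$p(\beta)\le-a/(2k)\le-T^{-2/d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rel}]
By \eqref{hyp}, there is $c_1>0$ such that
\begin{equation}\label{a1}
a_1(T)\ge T\,\P[\omega>T/\beta]\ge c_1\beta^\gamma T^{1-\gamma}
\qquad\text{for all }T\ge1,\ \beta\in(0,1).
\end{equation}
Thus $T^{2/d}a_1(T)\ge c_1\beta^\gamma T^{\gamma_c-\gamma}$. Take
$T=A\beta^{-\gamma/(\gamma_c-\gamma)}$, where $A\ge1$ satisfies
$c_1A^{\gamma_c-\gamma}\ge K(d,1)$. Lemma~\ref{crit} gives
$p(\beta)\le-T^{-2/d}=-A^{-2/d}\beta^\alpha$.
\end{proof}

\section{Marginal case}\label{s:marg}

When $\gamma=\gamma_c$, the bound \eqref{a1} has the right power of $T$, but
its constant is too small. A product of two weights has a tail heavier by a
logarithm, which is enough. Pairs of large weights also drive the proof in
\cite{Viv}. With Lemma~\ref{crit}, consecutive pairs suffice, and only a first
moment has to be computed.

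\begin{proposition}\label{p:marg}
If $\gamma=\gamma_c$, then $p(\beta)\le-\exp(-C\beta^{-2\gamma})$ for all
$\beta\in(0,1)$.
\end{proposition}

\begin{proof}
Condition on one of the two factors of $X$ and use \eqref{a1}:
\[
a_2(T)=\E\big[\xi\,a_1(T/\xi)\big]
\ge c_1\beta^\gamma T^{-2/d}\,\E\big[\xi^\gamma\ind{\xi\le T}\big].
\]
If $0\le\omega\le T-1$, then $\beta\omega\le\xi\le T$. Moreover, by
\eqref{hyp}, as $L\to\infty$,
\begin{equation}\label{log}
\E\big[\omega^\gamma\ind{0\le\omega\le L}\big]
=\int_0^L\gamma x^{\gamma-1}\P[\omega>x]\,dx-L^\gamma\P[\omega>L]
\sim\gamma C_\P\log L.
\end{equation}
Hence $T^{2/d}a_2(T)\ge c\beta^{2\gamma}\log T$ for all $T\ge T_0$, where $T_0$
does not depend on $\beta$. Apply Lemma~\ref{crit} with $k=2$ and
$T=\exp(A\beta^{-2\gamma})$, for a large enough constant $A$.
\end{proof}

\section{Disorder irrelevance}\label{s:irr}

We bound a moment of order $r\in(1,2]$ directly from the discrete Duhamel
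formula. This is the discrete form of an argument that is standard for the heat
equation with L\'evy noise \cite{SLB,CK}; see \cite{BCL,Gom} for related moment
bounds. Orthogonality is replaced by the inequality of von Bahr and Esseen
\cite{BE}: if $M_0$ is a constant and $D_1,\dots,D_n$ are martingale
differences in $L^r$, then
\begin{equation}\label{vbe}
\E\Big|M_0+\sum_{i}D_i\Big|^r\le|M_0|^r+2\sum_i\E|D_i|^r.
\end{equation}
To recall why, let $\varphi(x)=|x|^r$. Integrating
$|\varphi'(x+s)-\varphi'(x)|\le2r|s|^{r-1}$ gives
$\varphi(x+h)\le\varphi(x)+\varphi'(x)h+2|h|^r$, and \eqref{vbe} follows by
induction on $n$.

\begin{lemma}\label{mom}
Let $r\in(1,2]$, and define $Z_N$ by \eqref{Z} from any IID nonnegative weights
of mean one. Set
\[
m:=\E|\xi_{1,0}-1|^r,\qquad G_N:=\sum_{n=1}^N\sum_xP_n(x)^r.
\]
If $mG_N\le1/4$, then $\E[Z_N^r]\le2$.
\end{lemma}

\begin{proof}
Let $u_n(x):=\bE[\ind{S_n=x}\prod_{i<n}\xi_{i,S_i}]$, which is
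$\cG_{n-1}$-measurable. The telescoping identity
$\prod_{i\le n}t_i=1+\sum_{i\le n}(t_i-1)\prod_{l<i}t_l$ and the Markov
property give
\begin{align*}
u_n(x)&=P_n(x)+\sum_{i=1}^{n-1}\sum_yP_{n-i}(x-y)\,u_i(y)\,(\xi_{i,y}-1),\\
Z_N&=1+\sum_{i=1}^{N}\sum_yu_i(y)\,(\xi_{i,y}-1).
\end{align*}
These sums have finitely many nonzero terms. List the sites $(i,y)$ by
increasing $i$, breaking ties arbitrarily. The terms are then martingale
differences, so \eqref{vbe} applies to both lines. Let
$U:=\sum_{n=1}^N\sum_x\E[u_n(x)^r]$, which is finite because $m$ is. The first
line, summed over $n\le N$ and $x$, gives $U\le G_N+2mG_NU$, so $U\le2G_N$. The
second gives $\E[Z_N^r]\le1+2mU\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $r\in(\gamma_c,\gamma)$. Then $G_\infty:=\sup_NG_N$ is finite by
\eqref{walk}, and $m=\beta^r\E|\omega|^r$ tends to $0$ with $\beta$. For small
$\beta$, Lemma~\ref{mom} shows that $(Z_N)$ is bounded in $L^r$. Hence
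$\E[Z_\infty]=1$, and $Z_\infty>0$ almost surely by the zero-one law.
\end{proof}

\section{Lower bound}\label{s:low}

As in \cite{Viv}, we truncate the environment until it is in weak disorder, and
we pay for the mean that was removed.

\begin{proposition}\label{p:low}
Let $d\ge3$ and $\gamma\le\gamma_c<r\le2$. For all sufficiently small $\beta$,
\[
p(\beta)\ge-C\beta^{\gamma(r-1)/(r-\gamma)}.
\]
\end{proposition}

\begin{proof}
For $L\ge1$, put $b:=\E[(\omega-L)_+]$ and $\omega':=\min(\omega,L)+b$. Then
$\omega'\ge-1$ and $\E[\omega']=0$. Integrating the tail in \eqref{hyp} gives,
since $r>\gamma$,
\begin{equation}\label{trunc}
b\le CL^{1-\gamma},\qquad m':=\E|\beta\omega'|^r\le C\beta^rL^{r-\gamma}.
\end{equation}
Let $Z'_N$ be the partition function with weights $\xi':=1+\beta\omega'$. For
$\beta\le1/2$ we have $\xi\ge1/2$, so $\xi'\le\xi+\beta b\le e^{2\beta b}\xi$
and
\begin{equation}\label{compare}
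Z_N\ge e^{-2\beta bN}Z'_N.
\end{equation}
Since $r>\gamma_c$, we have $G_\infty<\infty$. Take
$L=\eps\beta^{-r/(r-\gamma)}$, with a constant $\eps>0$ so small that
\eqref{trunc} gives $m'G_\infty\le1/4$. Note that $L\ge1$ for small $\beta$. By
Lemma~\ref{mom}, $(Z'_N)$ is bounded in $L^r$, so as before it has an almost
surely positive limit. Now \eqref{compare} gives
\[
p(\beta)\ge-2\beta b\ge-C\beta L^{1-\gamma}
=-C\eps^{1-\gamma}\beta^{\gamma(r-1)/(r-\gamma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Propositions~\ref{p:rel} and~\ref{p:marg} show that $p(\beta)<0$ on $(0,1)$.
Let $d\ge3$. By Proposition~\ref{p:low}, for every $r\in(\gamma_c,2]$,
\[
\liminf_{\beta\to0}\frac{\log|p(\beta)|}{\log\beta}
\ge\frac{\gamma(r-1)}{r-\gamma}.
\]
As $r\downarrow\gamma_c$, the right side tends to $\alpha$ if
$\gamma<\gamma_c$, and to $\infty$ if $\gamma=\gamma_c$. In the first case,
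Proposition~\ref{p:rel} bounds the upper limit by $\alpha$. This proves
\eqref{exponent}.
\end{proof}

\appendix
\section{The order of the free energy}\label{s:app}

Lemma~\ref{mom} gives more when it is used in finite volume. We combine it with
a restart at a stopping time, in the spirit of Junk \cite{Junk}.

\begin{theorem}\label{thmA}
Let $d\ge1$, and let $\beta$ be sufficiently small. If $\gamma<\gamma_c$, then
\[
c\beta^\alpha\le|p(\beta)|\le C\beta^\alpha.
\]
If $\gamma=\gamma_c$, then
$\exp(-C\beta^{-2\gamma})\le|p(\beta)|\le C\exp(-c\beta^{-\gamma/2})$.
\end{theorem}

\begin{proof}
Only the upper bounds on $|p(\beta)|$ remain to be proved. Let $\beta\le1/2$,
and define $b$, $m'$, $Z'$ from $L\ge1$ and $r\in(1,2]$ as in
Section~\ref{s:low}. We claim that, for every $n\ge1$,
\begin{equation}\label{claim}
m'G_n\le1/4\quad\Longrightarrow\quad|p(\beta)|\le2\beta b+C/n.
\end{equation}
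By \eqref{fe} and \eqref{compare}, it suffices to show $\ell_n\le C$, where
$\ell_j:=-\E[\log Z'_j]$. This sequence is finite, nonnegative and
nondecreasing, because $Z'$ is a mean-one martingale and $\xi'\ge1/2$. Let
$\tau:=\inf\{j:Z'_j\le1/2\}$, so that $Z'_{\tau\wedge n}\ge1/4$. Applying
\eqref{super} to $Z'$ on each event $\{\tau=j\}$, $j\le n$, gives
\[
\ell_n\le\log4+\sum_{j=1}^n\P[\tau=j]\,\ell_{n-j}
\le\log4+\P[\tau\le n]\,\ell_n.
\]
On the other hand, optional stopping, H\"older's inequality and
Lemma~\ref{mom} give
\[
1=\E[Z'_{\tau\wedge n}]\le\tfrac12+2^{1/r}\,\P[\tau>n]^{1-1/r}.
\]
Thus $\P[\tau>n]\ge c$ and $\ell_n\le(\log4)/c$, which proves \eqref{claim}.

If $\gamma<\gamma_c$, fix $r\in(\gamma,\min(2,\gamma_c))$ and take
$L=n^{d/2}/\beta$. By \eqref{walk}, $G_n\le Cn^{1-d(r-1)/2}$. By
\eqref{trunc}, both $m'G_n$ and $n\beta b$ are then at most
\[
C\beta^\gamma n^{1-d(\gamma-1)/2}=C(\beta^\alpha n)^{\gamma/\alpha}.
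\]
Apply \eqref{claim} with $n=\lfloor\eps\beta^{-\alpha}\rfloor$, for a small
constant $\eps>0$.

If $\gamma=\gamma_c$, take $r=\gamma$ and $L=n^{d/2}$ with $n\ge2$. Then
$b\le C/n$ and $G_n\le C\log n$, while $m'\le C\beta^\gamma\log n$ by
\eqref{hyp} and \eqref{log}. Apply \eqref{claim} with
$n=\lfloor\exp(\eps\beta^{-\gamma/2})\rfloor$, for a small constant $\eps>0$.
\end{proof}

\end{document}
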